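\documentclass[journal]{IEEEtran}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tw}{\operatorname{TW}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\myqed}{\hfill $\blacktriangle$}

\begin{document}

\title{Zero-Error Codes for the 15-Cycle\\From Skew Conference Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The Shannon capacity $\Theta$ is unknown for every odd cycle longer than the
pentagon. This paper gives an algebraic construction of zero-error codes for
typewriter channels, whose confusability graphs are the cycles and their
powers. Whenever a skew conference matrix of order $n$ exists and $m$ is odd,
it yields a code of length $n$ and size $p^{n/2}/2$ for the channel with
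$p=m^2+n-1$ letters and $m+1$ noise values. Shannon's code for the pentagon is
the case $m=3$, $n=2$. The case $m=7$, $n=12$ shows that
$\Theta(C_{15})\geq(60^6/2)^{1/12}>7.3112$, whereas the best previous lower
bound was $7.3016$. The main step is to show that one parity check raises the
minimum $\ell_\infty$-distance of the lattice associated with a tournament from
$m$ to $m+1$. No computer search or verification is involved. The exact value of
$\Theta(C_{15})$ remains open.
\end{abstract}

\section{Introduction and preliminaries}

A noisy typewriter has its letters arranged on a circle, and prints either the
letter that was typed or the next one. How fast can one communicate through it
without any errors? If the number of letters is even, it is optimal to use
every second letter. If it is odd, coding over blocks does better, as Shannon
observed for five letters \cite{shannon}. Lov\'asz proved that Shannon's code
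for this case achieves the capacity \cite{lovasz}, and all larger odd cases are
still open. In geometric terms, one asks how densely cubes of side $2$ can be
packed in a high-dimensional torus of odd side \cite{baumert}. The best known
packings for short cycles are found in a few dimensions, often by computer, and
then combined by product constructions.

We construct here a family of packings directly in higher dimensions, and use
it to improve the lower bound on the capacity of the $15$-cycle. We do not
determine this capacity: the improvement closes about $8\%$ of the gap between
the known bounds. The rest of this section contains the definitions and an
account of earlier results. The codes are constructed in Section
\ref{sec:codes} and applied to the $15$-cycle in Section \ref{sec:c15}. Section
\ref{sec:other} treats other members of the family, two of which are optimal
for their length, and Section \ref{sec:concl} lists some open questions.

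\subsection{The Channel Model}

Let $p\geq q\geq1$ be integers, and write $\Z_p=\Z/p\Z$. The typewriter channel
$\tw(p,q)$ has input and output alphabet $\Z_p$. It maps an input
${\bf x}\in\Z_p^n$ to ${\bf x}+{\bf u}$, where every noise vector
${\bf u}\in\{0,1,\ldots,q-1\}^n$ has positive probability.

Two words are \emph{confusable} if some output can result from both. Thus
${\bf x},{\bf y}\in\Z_p^n$ are confusable precisely when ${\bf x}-{\bf y}$ is
congruent modulo $p$ to a vector ${\bf w}\in\Z^n$ with
\begin{equation}
\label{eq:conf}
  \|{\bf w}\|_\infty=\max_i|w_i|\leq q-1 .
\end{equation}
In particular, each word is confusable with itself. The graph on $\Z_p$ that
joins distinct confusable letters is the \emph{fraction graph} $E_{p/q}$. For
$q=2$ and $p\geq3$ it is the cycle $C_p$.

\subsection{Zero-Error Codes and Shannon Capacity}

A zero-error code of length $n$ is a subset of $\Z_p^n$ in which no two
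distinct words are confusable, that is, an independent set in the $n$th strong
power of $E_{p/q}$. We denote the largest size of such a code by $M_{p,q}(n)$
and call a code of that size optimal. The Shannon capacity of $E_{p/q}$ is
\begin{equation}
\label{eq:theta}
  \Theta(E_{p/q})=\sup_{n\geq1}M_{p,q}(n)^{1/n},
\end{equation}
and its binary logarithm is the zero-error capacity of the $\tw(p,q)$ in bits
per letter.

\subsection{Previous Work}

The best known upper bound for the $15$-cycle is that of Lov\'asz
\cite{lovasz},
\begin{equation}
\label{eq:lovasz}
  \Theta(C_{15})\leq\frac{15\cos(\pi/15)}{1+\cos(\pi/15)}=7.4171\ldots
\end{equation}
Lower bounds for odd cycles were studied systematically by Baumert \emph{et
al.} \cite{baumert}, and later with computer searches by Mathew and
\"Osterg{\aa}rd \cite{mathew} and by Polak and Schrijver \cite{polak}, among
others. De Boer, Buys, and Zuiddam \cite{deboer} found a code showing that
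$M_{15,2}(4)\geq2842$, so that $\Theta(C_{15})>7.301397$. Itty, Rosin,
Carstensen, and Reichman \cite{itty} improved this to $7.301399$ at length $8$.
The best bound known to us,
\begin{equation}
\label{eq:old}
  \Theta(C_{15})\geq7.301600\ldots,
\end{equation}
is due to Buys, Polak, and Zuiddam \cite{bpz2}. It comes from a code of length
$4096$, built recursively from a code of length $4$ and size $2842$.

In method, the closest work is an earlier paper by the same three authors
\cite{bpz1}, which uses lattices to extend Bohman's limit theorem
\cite{bohman} to all fraction graphs. They show that if all principal minors
of a matrix $X$ are nonnegative, then the lattice generated by $mI+X$ has
minimum $\ell_\infty$-distance at least $m$. Skew-symmetric matrices have this
property, and our codes fit in that framework. What we add is the gain of one
further unit of distance on a sublattice of index two (Proposition
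\ref{thm:parity}), together with a choice of $X$ that gives this sublattice a
short period. Transferring codes between fraction graphs by rounding is a
standard step \cite{polak, deboer}. Skew conference matrices have also been
used to construct Euclidean lattices; see Chapman \cite{chapman}.

\section{Zero-error codes for the typewriter channel}
\label{sec:codes}

\subsection{Reduction to Lattice Packings}

We begin with two known facts, and include their short proofs. The first turns
a periodic packing of cubes into a code; see \cite[Lem.~2.1]{bpz1}.

\begin{lemma}
\label{thm:lattice}
Let $\Lambda$ be a lattice with $p\Z^n\subseteq\Lambda\subseteq\Z^n$, and
suppose that $\|{\bf w}\|_\infty\geq q$ for all nonzero ${\bf w}\in\Lambda$.
Then $\Lambda/p\Z^n$ is a zero-error code for the $\tw(p,q)$, of size
$p^n/[\Z^n:\Lambda]$.
\end{lemma}
\begin{IEEEproof}
Suppose that the classes of ${\bf x},{\bf y}\in\Lambda$ are confusable. Then
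${\bf x}-{\bf y}$ is congruent modulo $p$ to a vector $\bf w$ satisfying
\eqref{eq:conf}. This vector lies in $\Lambda$ because
$p\Z^n\subseteq\Lambda$. Hence ${\bf w}={\bf 0}$, and the two classes are
equal. The size follows from $[\Z^n:\Lambda]\,[\Lambda:p\Z^n]=p^n$.
\end{IEEEproof}

The second fact allows a common factor of $p$ and $q$ to be cancelled; see
\cite[Thm~6.3]{hell}.

\begin{lemma}
\label{thm:round}
Let $t$ be a positive integer. Applying $x\mapsto\lfloor x/t\rfloor$ in every
coordinate turns a zero-error code for the $\tw(tp,tq)$ into a zero-error code
of the same size for the $\tw(p,q)$.
\end{lemma}
\begin{IEEEproof}
Adding $tp$ to $x$ adds $p$ to $\lfloor x/t\rfloor$, so the map is well defined
from $\Z_{tp}$ to $\Z_p$. If two letters have confusable images, then they have
integer representatives $x,y$ with
$|\lfloor x/t\rfloor-\lfloor y/t\rfloor|\leq q-1$. This gives
\[
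  |x-y|\leq t(q-1)+t-1=tq-1 ,
\]
so the letters themselves are confusable. Distinct codewords therefore have
non-confusable, and in particular distinct, images.
\end{IEEEproof}

\subsection{Tournaments and a Parity Check}

By a \emph{tournament matrix} we mean a square matrix $Q$ with $Q^\T=-Q$ and
with all off-diagonal entries equal to $\pm1$. For a positive integer $m$, the
columns of $mI+Q$ have $\ell_\infty$-norm $m$, so the lattice they generate has
minimum distance at most $m$. We show that all nonzero vectors of norm at most
$m$ disappear when the coefficient vector is restricted to
\[
  D_n=\big\{{\bf z}\in\Z^n \;:\; z_1+\cdots+z_n\text{ is even}\big\},
\]
a sublattice of index two in $\Z^n$.

\begin{proposition}
\label{thm:parity}
Let $Q$ be an $n\times n$ tournament matrix and $m$ a positive integer. Then
every nonzero ${\bf z}\in D_n$ satisfies
\begin{equation}
  \|(mI+Q){\bf z}\|_\infty\geq m+1 .
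\end{equation}
\end{proposition}
\begin{IEEEproof}
Put ${\bf w}=(mI+Q){\bf z}$ and suppose that the claim fails. Since $\bf w$ is
an integer vector, $|w_i|\leq m$ for all $i$. Skew-symmetry gives
${\bf z}^\T Q{\bf z}=0$, and hence
\begin{equation}
\label{eq:chain}
  m\sum_i z_i^2=\sum_i z_iw_i\leq m\sum_i|z_i|\leq m\sum_i z_i^2 .
\end{equation}
Both inequalities hold term by term, so they must be equalities term by term.
The second shows that $z_i\in\{0,\pm1\}$ for all $i$. The first then shows that
$w_i=mz_i$, that is, $(Q{\bf z})_i=0$, for every $i$ in the nonempty set
$S=\{i:z_i\neq0\}$.

The nonzero entries of $\bf z$ are $\pm1$ and their sum is even, so $|S|$ is
even. For $i\in S$, the number
\[
  (Q{\bf z})_i=\sum_{j\in S\setminus\{i\}}Q_{ij}z_j
\]
is therefore a sum of an odd number of terms $\pm1$. It cannot be zero, which
is a contradiction.
\end{IEEEproof}

\begin{remark}[Cost of the parity check]
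The check discards half of the lattice points, whatever the dimension, while
the volume of the cube that can be placed at each remaining point grows from
$m^n$ to $(m+1)^n$. The packing density is multiplied by
$\frac12(1+\frac1m)^n$, which exceeds $1$ once $n$ is larger than about
$m\ln2$. \myqed
\end{remark}

\subsection{The Codes and Their Size}

To apply Lemma \ref{thm:lattice} we need a lattice with a short period. This
is obtained by making the columns of $mI+Q$ orthogonal. A \emph{skew conference
matrix} of order $n\geq2$ is a tournament matrix $Q$ such that
$Q^\T Q=(n-1)I$. Its order is even, because the inner product of two distinct
columns is a sum of $n-2$ terms $\pm1$ and has to vanish. The matrices needed
in this paper are given in the Appendix.

\begin{theorem}
\label{thm:main}
Let $Q$ be a skew conference matrix of order $n$, let $m$ be a positive odd
integer, and put
\begin{equation}
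\label{eq:pq}
  p=m^2+n-1,\qquad q=m+1 .
\end{equation}
Then the reduction modulo $p$ of the lattice
\begin{equation}
\label{eq:lambda}
  \Lambda=\big\{(mI+Q){\bf z}\;:\;{\bf z}\in D_n\big\}
\end{equation}
is a zero-error code of size $p^{n/2}/2$ for the $\tw(p,q)$. Consequently,
\begin{equation}
\label{eq:bound}
  \Theta(E_{p/q})\geq2^{-1/n}\sqrt{p}\, .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Write $A=mI+Q$. Then $A^\T=mI-Q$, and
\begin{equation}
\label{eq:orth}
  AA^\T=A^\T A=m^2I+Q^\T Q=pI .
\end{equation}
Thus $|\det A|=p^{n/2}$, and $\Lambda=AD_n$ has index $2p^{n/2}$ in $\Z^n$.

All entries of $A$ are odd, since $m$ is odd. As $n$ is even, each column
$A^\T{\bf e}_i$ of $A^\T$ has an even sum and so belongs to $D_n$. By
\eqref{eq:orth},
\[
  p\,{\bf e}_i=A(A^\T{\bf e}_i)\in\Lambda\qquad(1\leq i\leq n),
\]
which proves that $p\Z^n\subseteq\Lambda$.

By Proposition \ref{thm:parity}, every nonzero vector of $\Lambda$ has
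$\ell_\infty$-norm at least $q$. Lemma \ref{thm:lattice} now gives a zero-error
code of size $p^n/(2p^{n/2})=p^{n/2}/2$, and \eqref{eq:bound} follows from
\eqref{eq:theta}.
\end{IEEEproof}

\begin{example}
\label{ex:pentagon}
Take $n=2$, $m=3$, and $Q_{12}=-Q_{21}=1$, so that $p=10$ and $q=4$. The
vectors $(1,1)$ and $(1,-1)$, which generate $D_2$, are mapped to $(4,2)$ and
$(2,-4)$. Modulo $10$, the lattice consists of the five multiples of $(4,2)$.
Lemma \ref{thm:round} with $t=2$ gives the multiples of $(2,1)$ modulo $5$,
which form Shannon's code for the pentagon. \myqed
\end{example}

\section{A lower bound for the $15$-cycle}
\label{sec:c15}

\subsection{The Bound}

For $m=7$ and $n=12$, the ratio $p/q$ in \eqref{eq:pq} is exactly $15/2$. This
gives our main result.

\begin{theorem}
\label{thm:c15}
The twelfth strong power of $C_{15}$ has an independent set of size
$60^6/2=23\,328\,000\,000$. Hence
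\begin{equation}
\label{eq:new}
  \Theta(C_{15})\geq2^{-1/12}\sqrt{60}>7.3112 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
A skew conference matrix of order $12$ exists by Proposition
\ref{thm:paley}(a). Theorem \ref{thm:main} with $m=7$ has $p=49+11=60$ and
$q=8$, so it provides a zero-error code of length $12$ and size $60^6/2$ for
the $\tw(60,8)$. Lemma \ref{thm:round} with $t=4$ turns it into a zero-error
code of the same size for the $\tw(15,2)$. For the last inequality in
\eqref{eq:new}, note that $60\cdot2^{-1/6}>53.4539$, while
$7.3112^2<53.4537$.
\end{IEEEproof}

For comparison, concatenating three words of the code from \cite{deboer} gives
$2842^3=22\,954\,731\,688$ words of length $12$. The refinements of that code
in \cite{itty, bpz2} raise the bound on $\Theta(C_{15})$ by about $0.0002$ in
total, and \eqref{eq:new} exceeds the resulting bound \eqref{eq:old} by about
$0.0096$.

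\subsection{Description by Congruences}

The code can also be described without reference to a lattice. Index the twelve
coordinates by $\{\infty\}\cup\Z_{11}$, and let $Q$ be the matrix from the
proof of Proposition \ref{thm:paley}(a). That is, $Q$ has zero diagonal,
$Q_{\infty j}=1$ and $Q_{j\infty}=-1$ for $j\in\Z_{11}$, and for distinct
$i,j\in\Z_{11}$,
\[
  Q_{ij}=\begin{cases}
     \phantom{-}1, & j-i\in\{1,3,4,5,9\},\\
     -1, & j-i\in\{2,6,7,8,10\}.
  \end{cases}
\]

\begin{proposition}
\label{thm:explicit}
For this matrix $Q$, the code from Theorem \ref{thm:c15} consists of the words
$(\lfloor v_i/2\rfloor)_i$, where $\bf v$ runs over the vectors in
$\{0,1,\ldots,29\}^{12}$ that satisfy
\begin{equation}
\label{eq:checks}
\begin{aligned}
  \textstyle\sum_i v_i&\equiv0\pmod 2,\\
  (7I-Q){\bf v}&\equiv{\bf 0}\pmod{15}.
\end{aligned}
\end{equation}
\end{proposition}
\begin{IEEEproof}
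Let $A=7I+Q$ and $\Lambda=AD_{12}$. All entries of $A$ are odd, so every vector
of $\Lambda$ has even coordinates. Since
$\lfloor2v/4\rfloor=\lfloor v/2\rfloor$, it suffices to show that
${\bf v}\in\Z^{12}$ satisfies \eqref{eq:checks} if and only if
$2{\bf v}\in\Lambda$. By \eqref{eq:orth}, the latter means that
${\bf z}=A^\T{\bf v}/30$ belongs to $D_{12}$.

Each coordinate of $A^\T{\bf v}$ has the same parity as $\sum_iv_i$. Hence
\eqref{eq:checks} holds exactly when $\bf z$ is an integer vector. It remains
to see that $\sum_iz_i$ is then even. The row of $A$ indexed by $\infty$ has
sum $18$, and every other row has sum $6$. Therefore
\[
  5\sum_iz_i=3v_\infty+\sum_{j\in\Z_{11}}v_j\equiv\sum_iv_i\equiv0\pmod2 ,
\]
as required.
\end{IEEEproof}

\begin{remark}[Other odd cycles]
\label{rem:cycles}
For $N\equiv15\pmod{16}$, the choice $m=(N-1)/2$ and $n=3(N+1)/4$ gives
$p=N(N+1)/4$ and $p/q=N/2$. It yields a code for $C_N$ whenever the conference
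matrix exists, but we claim a new record only for $N=15$. For $N=7$ the same
formulas would give $1372$ words of length $6$. No skew conference matrix of
order $6$ exists, and indeed $1372^{1/6}>3.33$ is larger than Lov\'asz's upper
bound $3.3176\ldots$ for $C_7$. \myqed
\end{remark}

\section{Other fraction graphs}
\label{sec:other}

Table \ref{tab:bounds} lists several instances of \eqref{eq:bound}, with $p/q$
reduced to lowest terms by means of Lemma \ref{thm:round}.

\begin{table}[h]
\centering
\caption{Lower bounds from Theorem \ref{thm:main}, rounded down}
\label{tab:bounds}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c c c c c}
\hline
$m$ & $n$ & $p/q$ & Code size & $\Theta(E_{p/q})\geq$\\
\hline
$3$  & $2$  & $5/2$  & $5$          & $2.2360$\\
$5$  & $4$  & $14/3$ & $392$        & $4.4496$\\
$5$  & $8$  & $16/3$ & $32^4/2$     & $5.1873$\\
$7$  & $12$ & $15/2$ & $60^6/2$     & $7.3112$\\
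$9$  & $16$ & $48/5$ & $96^8/2$     & $9.3825$\\
$11$ & $16$ & $34/3$ & $136^8/2$    & $11.1674$\\
$11$ & $20$ & $35/3$ & $140^{10}/2$ & $11.4291$\\
\hline
\end{tabular}
\end{table}

\subsection{Optimal Codes}

The first row of the table is the code of Example \ref{ex:pentagon}, which is
optimal \cite{lovasz}. The second row meets a classical counting bound (cf.\
\cite{baumert}).

\begin{proposition}
\label{thm:optimal}
$M_{14,3}(4)=392$.
\end{proposition}
\begin{IEEEproof}
Theorem \ref{thm:main} with $m=5$ and $n=4$, followed by Lemma \ref{thm:round}
with $t=2$, gives $M_{14,3}(4)\geq28^2/2=392$.

For the converse, take a zero-error code of length $n$ for the $\tw(p,q)$ and a
cyclic interval of $q$ letters. The codewords whose last letter lies in this
interval are confusable in the last coordinate. Deleting that coordinate from
them leaves a zero-error code of the same size, so there are at most
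$M_{p,q}(n-1)$ of them. There are $p$ such intervals, and every letter lies in
$q$ of them. Hence
\[
  M_{p,q}(n)\leq\Big\lfloor\frac pq\,M_{p,q}(n-1)\Big\rfloor ,
\]
where $M_{p,q}(0)=1$. For $p/q=14/3$ and $n=1,2,3,4$, the resulting bounds are
$4$, $18$, $84$, and $392$.
\end{IEEEproof}

\subsection{Large Alphabets}

The counting bound above implies that $\Theta(E_{p/q})\leq p/q$. The next
statement shows how far our codes remain from this value when the alphabet is
large.

\begin{proposition}
\label{thm:asymp}
Let $p,q$ be as in \eqref{eq:pq}. If $m,n\to\infty$ with
$n/(m+1)\to\xi\in(0,\infty)$, then
\begin{equation}
\label{eq:defect}
  \frac pq-2^{-1/n}\sqrt p\;\longrightarrow\;\frac\xi2+\frac{\ln2}{\xi}-1 .
\end{equation}
\end{proposition}
\begin{IEEEproof}
We have $p/q=m-1+n/(m+1)=m-1+\xi+o(1)$. Moreover, $\sqrt p=m+\xi/2+o(1)$ and
$2^{-1/n}=1-(\ln2)/n+O(n^{-2})$. The product of the last two expressions is
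$m+\xi/2-(\ln2)/\xi+o(1)$, and the claim follows by subtraction.
\end{IEEEproof}

The limit in \eqref{eq:defect} is smallest at $\xi=\sqrt{2\ln2}$, where it
equals $\sqrt{2\ln2}-1=0.177\ldots$ On the other hand,
$p/q-\Theta(E_{p/q})\to0$ as $p/q\to\infty$ \cite{bpz1}. The construction is
therefore of interest for moderate values of $p/q$, and is outperformed by
known codes when this ratio is sufficiently large.

\section{Concluding remarks}
\label{sec:concl}

A skew conference matrix and one parity check give a family of zero-error codes
that contains Shannon's pentagon code and improves the lower bound for the
$15$-cycle. Together with \eqref{eq:lovasz}, we now have
\[
  7.3112<\Theta(C_{15})<7.4172 .
\]

We close with two questions. First, Proposition \ref{thm:parity} holds for every
tournament, and orthogonality was used only to compute the index and the period
of the lattice. Are there other tournaments whose lattices have a small index
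and a period that fits $C_7$, $C_9$, $C_{11}$, or $C_{13}$? Second, can the
recursive methods of \cite{itty, bpz2} be applied to the code of Theorem
\ref{thm:c15} to improve \eqref{eq:new} further?

\appendix

For completeness we recall two classical constructions of skew conference
matrices. The first is due to Paley \cite{paley}. Together with Example
\ref{ex:pentagon}, they cover all orders in Table \ref{tab:bounds}.

\begin{proposition}
\label{thm:paley}
A skew conference matrix exists
\begin{itemize}
\item[(a)] of order $\ell+1$, for every prime $\ell\equiv3\pmod4$;
\item[(b)] of order $2n$, whenever one of order $n$ exists.
\end{itemize}
\end{proposition}
\begin{IEEEproof}
(a) Let $\chi$ be the quadratic character modulo $\ell$, with $\chi(0)=0$. Index
the rows and columns by $\{\infty\}\cup\Z_\ell$, and put $Q_{\infty\infty}=0$,
$Q_{\infty j}=1$, $Q_{j\infty}=-1$, and $Q_{ij}=\chi(j-i)$ for
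$i,j\in\Z_\ell$. Since $\chi(-1)=-1$, this is a tournament matrix. Column
$\infty$ is orthogonal to the others because $\sum_x\chi(x)=0$. For distinct
$i,j\in\Z_\ell$ and $a=j-i$, the inner product of columns $i$ and $j$ is
\[
  1+\sum_{x\neq0}\chi(x)\chi(x+a)=1+\sum_{x\neq0}\chi(1+ax^{-1})=0 ,
\]
because $1+ax^{-1}$ takes every value except $1$ exactly once.

(b) If $Q$ is a skew conference matrix of order $n$, then
\[
  R=\begin{pmatrix}Q&Q+I\\Q-I&-Q\end{pmatrix}
\]
is a tournament matrix. The off-diagonal blocks of $R^2$ vanish, and both
diagonal blocks equal $2Q^2-I=-(2n-1)I$. Hence $R^\T R=(2n-1)I$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{baumert}
L. D. Baumert, R. J. McEliece, E. Rodemich, H. C. Rumsey, Jr., R. Stanley, and
H. Taylor, ``A Combinatorial Packing Problem,'' in \emph{Computers in Algebra
and Number Theory}, SIAM--AMS Proc., vol. IV, pp. 97--108, 1971.

\bibitem{deboer}
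D. de Boer, P. Buys, and J. Zuiddam, ``The Asymptotic Spectrum Distance, Graph
Limits, and the Shannon Capacity,'' arXiv:2404.16763, 2024.

\bibitem{bohman}
T. Bohman, ``A Limit Theorem for the Shannon Capacities of Odd Cycles I,''
\emph{Proc. Amer. Math. Soc.}, vol. 131, no. 11, pp. 3559--3569, 2003.

\bibitem{bpz1}
P. Buys, S. Polak, and J. Zuiddam, ``A Group-Theoretic Approach to Shannon
Capacity of Graphs and a Limit Theorem From Lattice Packings,''
arXiv:2506.14654, 2025.

\bibitem{bpz2}
P. Buys, S. Polak, and J. Zuiddam, ``Lean-Verified Lower Bounds for the Shannon
Capacity of Odd Cycles,'' arXiv:2607.29681, 2026.

\bibitem{chapman}
R. Chapman, ``Conference Matrices and Unimodular Lattices,'' \emph{European J.
Combin.}, vol. 22, no. 8, pp. 1033--1045, 2001.

\bibitem{hell}
P. Hell and J. Ne\v{s}et\v{r}il, \emph{Graphs and Homomorphisms}, Oxford
University Press, 2004.

\bibitem{itty}
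N. Itty, C. D. Rosin, C. Carstensen, and D. Reichman, ``Improved Lower Bounds
for the Shannon Capacity of Odd Cycles,'' arXiv:2607.21517, 2026.

\bibitem{lovasz}
L. Lov\'asz, ``On the Shannon Capacity of a Graph,'' \emph{IEEE Trans. Inf.
Theory}, vol. 25, no. 1, pp. 1--7, Jan. 1979.

\bibitem{mathew}
K. A. Mathew and P. R. J. \"Osterg{\aa}rd, ``New Lower Bounds for the Shannon
Capacity of Odd Cycles,'' \emph{Des. Codes Cryptogr.}, vol. 84, pp. 13--22,
2017.

\bibitem{paley}
R. E. A. C. Paley, ``On Orthogonal Matrices,'' \emph{J. Math. and Phys.},
vol. 12, pp. 311--320, 1933.

\bibitem{polak}
S. C. Polak and A. Schrijver, ``New Lower Bound on the Shannon Capacity of
$C_7$ From Circular Graphs,'' \emph{Inf. Process. Lett.}, vol. 143, pp. 37--40,
2019.

\bibitem{shannon}
C. E. Shannon, ``The Zero Error Capacity of a Noisy Channel,'' \emph{IRE Trans.
Inf. Theory}, vol. 2, no. 3, pp. 8--19, Sep. 1956.

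\end{thebibliography}
\end{document}
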